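\documentclass[11pt]{article}
\usepackage[left=2.7cm,right=2.7cm,top=2.2cm,bottom=2.2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\tbX}{\widetilde{\mathbf{X}}}
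\newcommand{\tbZ}{\widetilde{\mathbf{Z}}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\ty}{\widetilde{y}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\err}{\mathrm{err}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Rough Stochastic Differential Equations\\ of Arbitrary Roughness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove existence, uniqueness and stability for rough stochastic differential equations driven by an arbitrary c\`adl\`ag semimartingale and a predictable c\`adl\`ag branched rough path of finite $p$-variation, for every $p>2$. The rough vector field need only belong to $C^p_b$, and the It\^o coefficient need only be locally Lipschitz, with growth of order less than $\frac{p}{2(p-1)}$. Counterexamples show that both thresholds are sharp.
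\end{abstract}

\tableofcontents

\section{Introduction}

It\^o calculus and Lyons' theory of rough paths \cite{Lyons} have complementary strengths. The former solves equations with merely Lipschitz coefficients, provided that the noise is a semimartingale. The latter accepts noise of finite $p$-variation for any $p$, but asks for about $p$ derivatives of the coefficients. A \emph{rough stochastic differential equation} (RSDE)
\begin{equation}\label{eq:RSDE}
\d Y_t=\sigma_t(Y)\dd S_t+f(Y_{t-})\dd\bX_t
\end{equation}
contains both a semimartingale $S$ (one component of which may be time) and a rough path $\bX$. Such equations arise when one source of noise is frozen, as in robust filtering \cite{CDFO,APT}, and when one source is very irregular, as in rough volatility models \cite{BFGJ}. One would like to solve \eqref{eq:RSDE} while asking of each term only the regularity which its own theory requires.

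The earliest approaches do not achieve this. The flow transformation of Crisan, Diehl, Friz and Oberhauser \cite{CDFO} applies to continuous geometric rough paths, and costs additional derivatives of $f$. Alternatively, one may lift $(S,\bX)$ to a random rough path and solve the equation pathwise. For $p<3$ this was done by Diehl, Oberhauser and Riedel \cite{DOR} for Brownian motion, and by Friz and Zorin-Kranich \cite{FZK} for c\`adl\`ag martingales. Bonesini, Ferrucci, Gasteratos and Jacquier \cite{BFGJ} lifted a Brownian motion jointly with an adapted geometric rough path of any H\"older regularity, and suggested an extension to more general martingales. In this approach, however, $\sigma$ is treated as a rough vector field, and so cannot be merely Lipschitz.

Lipschitz coefficients were reached by Friz, Hocquet and L\^e \cite{FHL} by means of the stochastic sewing lemma \cite{Le}. Their theory covers Brownian motion and a deterministic rough path of H\"older exponent greater than $\frac13$, and includes uniqueness at the critical regularity of $f$. Allan and Pieper \cite{AP} extended stochastic sewing to discontinuous controls. They thereby proved well-posedness \cite[Theorem~5.2]{AP} for a deterministic c\`adl\`ag rough path with $p<3$, for $f\in C^3_b$ and bounded Lipschitz $\sigma$, and for martingales in the mixed moment space $V^pL^{q,\infty}$, in which the conditional moments of increments obey deterministic bounds. Random measures and independent random rough paths were added by Allan, Pieper and Teichmann \cite{APT}.

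Closest to the present work is the recent paper of Dause, Friz and Pieper \cite{DFP}. There, the additive equation $\d Y=\d N+f(Y)\dd\bX$ is solved pathwise along a joint lift, and the martingale $N$ is then found as a fixed point. The stability estimate behind this fixed point is taken from the mixed moment theory, so the restrictions $p<3$ and (for nonlinear $f$) $V^pL^{q,\infty}$ remain. Beyond bounded coefficients, \cite{DFP} also treats linear $f$, and Huber \cite{Huber} obtains weak solutions for $\sigma$ of linear growth, in the setting of \cite{FHL}, when the curvature of $f$ decays at infinity.

Our main result (Theorem~\ref{thm:main}) establishes existence, uniqueness and stability for \eqref{eq:RSDE} for \emph{every} $p>2$ and \emph{every} c\`adl\`ag semimartingale $S$, without moment assumptions. The rough path may be non-geometric, discontinuous and random, as long as it is predictable. The coefficient $\sigma$ may be random and path dependent, and need only be locally Lipschitz. Beyond this, we require only that
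\[
f\in C^p_b\qquad\text{and}\qquad|\sigma_t(Y)|\lesssim\Big(1+\sup_{s<t}|Y_s|\Big)^{\beta}\quad\text{for some }\beta<\frac{p}{2(p-1)}.
\]
Both thresholds are sharp for every $p>2$. Uniqueness can fail for $f\in C^\gamma_b$ whenever $\gamma<p$, and solutions can explode whenever $\beta>\frac{p}{2(p-1)}$. In particular, linear growth of $\sigma$ is not sufficient, even for the drivers considered in \cite{AP}. Under conditional moment bounds which include those of \cite{AP}, we also prove a Lipschitz estimate in $L^q$ without loss of integrability, again for every $p$ (Theorem~\ref{thm:Lip}). We verify in Proposition~\ref{prop:consistency} that our solutions extend those of \cite{AP}.

We share with \cite{DFP} the reduction to additive noise, but use neither stochastic sewing nor mixed moments to solve the equation. There are three ingredients. First, for additive noise only trees containing a single stochastic leaf are needed, and a single It\^o integral in the Butcher group produces all of them. Second, the discrete method of Davie \cite{Davie} yields, at critical regularity, a pathwise Lipschitz estimate with an additive error $e^{-c/\epsilon}$ on intervals of size $\epsilon$. Third, since this estimate is linear, it can be combined with martingale inequalities between stopping times. The stopping times are chosen with sizes forming a harmonic series, so that they exhaust the time interval while the errors remain small.

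We do not treat the random, time-dependent rough vector fields which are allowed in the statement of \cite[Theorem~5.2]{AP}, nor integrals against random measures. The endpoint $\beta=\frac{p}{2(p-1)}$ is left open.

Section~\ref{sec:prelim} collects the algebraic and probabilistic background. The pathwise theory is stated in Section~\ref{sec:RDE}, and the joint lift is constructed in Section~\ref{sec:lift}. The results on RSDEs are proved in Section~\ref{sec:RSDE}, and the counterexamples are given in Section~\ref{sec:sharp}. The proof of the pathwise theorem is postponed to Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}

We fix $T>0$ and $p\in(2,\infty)$. For a path $Y$ we set $\delta Y_{s,t}=Y_t-Y_s$, $\Delta Y_t=Y_t-Y_{t-}$ and $Y^*_t=\sup_{s\le t}|Y_s|$. For a two-parameter function $F$ and $r\ge1$ we set $\delta F_{s,u,t}=F_{s,t}-F_{s,u}-F_{u,t}$ and
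\[
\|F\|_{r,[s,t]}^r=\sup_{\cP}\sum_{[u,v]\in\cP}|F_{u,v}|^r,
\]
where $\cP$ runs over the partitions of $[s,t]$. The mesh size is denoted by $|\cP|$. For paths, $\|Y\|_r$ means $\|\delta Y\|_r$. An omitted interval is $[0,T]$, and norms over half-open intervals are suprema over compact subintervals.

If $\gamma=k+\alpha$ with $k\in\N_0$ and $\alpha\in(0,1]$, then $C^\gamma_b$ consists of the bounded functions with $k$ bounded derivatives, the last of which is $\alpha$-H\"older continuous. In particular, $C^1_b$ means bounded and Lipschitz. Constants may always depend on the dimensions and on the fixed exponents.

A \emph{control} is a finite, non-negative, superadditive function $w(s,t)$ of $0\le s\le t\le T$. Superadditivity gives
\begin{equation}\label{eq:onesided}
\lim_{s\nearrow t}w(s,t-)=0\qquad\text{and}\qquad\lim_{v\searrow t}w(t+,v)=0.
\end{equation}
We call $w$ \emph{regular} if $w(s,\cdot)$ is right-continuous on $[s,T]$ for every $s$. In this case, the \emph{$\epsilon$-successor} of $s$ is
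\[
s'=\inf\{t>s:w(s,t)\ge\epsilon\}\wedge T.
\]
It satisfies $w(s,s'-)\le\epsilon$, and $w(s,s')\ge\epsilon$ unless $s'=T$. Iterating from $0$ gives the \emph{$\epsilon$-greedy partition} of $[0,T]$, which has at most $1+w(0,T)/\epsilon$ intervals.

Suppose that $F$ has finite $r$-variation, that $F_{t,t}=0$, and that $F_{u,v}\to F_{u,t}$ as $v\searrow t$, uniformly in $u\le t$, for every $t$. Then $w(s,t)=\|F\|_{r,[s,t]}^r$ is a regular control. Indeed, in a partition of $[s,v]$, the intervals contained in $(t,v]$ contribute at most $w(t+,v)$, and the one other interval reaching beyond $t$ may be cut at $t$ at a vanishing cost. This applies to all the variation norms of rough paths below.

\subsection{Trees and branched rough paths}

Let $f=(f_1,\dots,f_d)$ be vector fields on $\R^m$. We fix $\kappa$ such that
\begin{equation}\label{eq:kappa}
\max\Big\{1,\ \frac{p-1}{2},\ p-1-\Big\lfloor\frac p2\Big\rfloor\Big\}<\kappa<\frac p2.
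\end{equation}
We consider rooted trees whose vertices are either \emph{black}, with a label $\bullet_1,\dots,\bullet_d$, or \emph{white}, with a label $\circ_1,\dots,\circ_m$. Black vertices have weight $1$ and white vertices have weight $\kappa$. We write $\#\tau$ for the number of vertices of $\tau$, and $|\tau|\ge\#\tau$ for their total weight.

Let $\cT$ be the set of trees of weight at most $p$ in which white vertices have no children. By \eqref{eq:kappa}, we have $\cT=\cT^\bullet\cup\cT^\circ$, where $\cT^\bullet$ consists of the black trees with at most $\lfloor p\rfloor$ vertices, and the trees in $\cT^\circ$ have exactly one white vertex and at most $\lfloor p/2\rfloor$ black ones. In particular, $\cT$ does not depend on $\kappa$.

On $G=\R^{\cT}$ we consider the Butcher product
\[
(a\star b)^\tau=\sum_{\varsigma}b^{\varsigma}\prod_{\tau'\in\tau\setminus\varsigma}a^{\tau'}.
\]
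Here $\varsigma$ runs over the empty set (with $b^\emptyset=1$) and the connected sets of vertices of $\tau$ containing the root, and $\tau\setminus\varsigma$ is the forest left when $\varsigma$ is removed. Since $\cT$ is closed under taking subtrees, $G$ is a quotient of the Butcher group. Its identity is $0$, and its inverse is polynomial.

To $\bullet_i$ we attach the vector field $F_{\bullet_i}=f_i$, and to $\circ_j$ the constant field given by the $j$th basis vector. If $\tau$ has root $\bullet_i$ and branches $\tau_1,\dots,\tau_l$, let $F_\tau=\D^lf_i(F_{\tau_1},\dots,F_{\tau_l})$. Let $f_\tau$ be $F_\tau$ divided by the number of symmetries of $\tau$, and set
\[
B_a(y)=\sum_{\tau\in\cT}a^\tau f_\tau(y),\qquad a\in G.
\]
If $f\in C^\gamma_b$ with $\gamma>p-1$, then $f_\tau\in C_b^{\gamma+1-\#\tau}$. The composition law for B-series (\cite[Sections~III.1 and III.2]{HLW}, and \cite{AMS} for labelled trees) states that
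\begin{equation}\label{eq:composition}
B_{a\star b}=B_a+\sum_{l\ge0}\frac1{l!}\sum_{|\tau|+|\tau_1|+\dots+|\tau_l|\le p}b^\tau a^{\tau_1}\cdots a^{\tau_l}\,\D^lf_\tau(f_{\tau_1},\dots,f_{\tau_l}).
\end{equation}
More precisely, that law is an identity of formal series which is homogeneous in each vector field, and \eqref{eq:composition} is its part of weight at most $p$. Trees in which a white vertex has a child do not contribute, since the white fields are constant.

Let $G^\bullet$ and $G^\circ$ be the subspaces of $G$ supported on $\cT^\bullet$ and $\cT^\circ$. We identify $\R^m$ with the subspace of $G^\circ$ supported on $\circ_1,\dots,\circ_m$. For $\tau\in\cT^\circ$, each term of $(a\star b)^\tau$ has exactly one factor indexed by $\cT^\circ$. This gives the following facts.
\begin{enumerate}[(G1)]
\item $G^\bullet$ is a subgroup, and $G^\circ$ is a normal subgroup on which $\star$ is addition.
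\item Let $x,x'\in G^\bullet$ and $h\in G^\circ$. The $\cT^\bullet$-components of $x\star h\star x'$ are those of $x\star x'$. Its $\cT^\circ$-components are linear in $h$, with coefficients polynomial in $(x,x')$. In particular, $\Ad_xh:=x\star h\star x^{-1}$ defines a linear map on $G^\circ$.
\item If $x\in G^\bullet$ and $v\in\R^m$, then $x\star v=x+v$.
\item For $\lambda>0$, let $\mathsf d_\lambda$ multiply $a^\tau$ by $\lambda^k$, where $k$ is the number of black vertices of $\tau$. Then $\mathsf d_\lambda$ is an automorphism of $G$ which fixes $\R^m$ pointwise.
\end{enumerate}

\begin{definition}
For a c\`adl\`ag path $\bZ\colon[0,T]\to G$ with $\bZ_0=0$, write $\bZ_{s,t}=\bZ_s^{-1}\star\bZ_t=(Z^\tau_{s,t})_{\tau\in\cT}$. We call $\bZ$ a \emph{mixed rough path} if
\[
w_{\bZ}(s,t):=\sum_{\tau\in\cT}\|Z^\tau\|_{p/|\tau|,[s,t]}^{p/|\tau|}
\]
is finite. If, in addition, it takes values in $G^\bullet$, we call it a \emph{branched $p$-rough path}. We set
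\[
\|\bZ-\tbZ\|_{[s,t]}=\sum_{\tau\in\cT}\|Z^\tau-\tZ^\tau\|_{p/|\tau|,[s,t]},
\]
and write $\|\cdot\|^\circ$ when the sum is restricted to $\cT^\circ$.
\end{definition}

These branched rough paths are those of \cite{Gubinelli,FZ}, and include the geometric ones. For $p<3$ they are precisely the pairs $(X,\X)$ of \cite{AP}.

\subsection{Semimartingales and localization}

We work on a filtered probability space satisfying the usual conditions. Semimartingales are c\`adl\`ag and start at zero, and stopping times take values in $[0,T]\cup\{\infty\}$. We write $H\cdot S$ for the It\^o integral, and u.c.p.\ for uniform convergence on $[0,T]$ in probability. For vector-valued $M$, the brackets $[M]$ and $\langle M\rangle$ denote traces.

Given a decomposition $S=M+V$ into a local martingale and an adapted process of finite variation, and an interval $I$, we set
\[
\{S\}_I=\Big(\int_I\d[M]\Big)^{1/2}+\int_I|\d V|.
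\]
The norm $\|S\|_{\cH^q}$ is the infimum of $\|\{S\}_{(0,T]}\|_{L^q}$ over all decompositions. We use the following standard results.
\begin{enumerate}[(S1)]
\item (L\'epingle \cite{Lepingle}, with the BDG inequality.) If $r>2$ and $2\le q<\infty$, then $\big\|\|S\|_r\big\|_{L^q}\lesssim\|S\|_{\cH^q}$.
\item (Locality \cite[Chapter~IV]{Protter}.) On any event on which $H=\tH$ and $S=\tS$ on $[0,t]$, we almost surely have $H\cdot S=\tH\cdot\tS$ on $[0,t]$.
\item (Prelocalization \cite[Sections~IV.2 and V.4]{Protter}.) For each semimartingale $S$ there are stopping times $\zeta$, with $\P(\zeta\le T)$ arbitrarily small, such that $S^{\zeta-}\in\cH^2$. If $S^n\to S$ in \'Emery's semimartingale topology, then along a subsequence one may also arrange that $(S^n-S)^{\zeta-}\to0$ in $\cH^2$.
\end{enumerate}

A \emph{predictable rough path} is a predictable process $\bX$ whose paths are branched $p$-rough paths. This includes deterministic rough paths, continuous adapted ones, and (after enlarging $\cF_0$) those independent of the filtration. The process $w_\bX(0,\cdot)$ is then predictable, being a countable supremum of continuous functions of the stopped processes $\bX_{s\wedge\cdot}$.

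We say that the pair $(\bX,S)$ is \emph{bounded} if $S=M+V$, where $M$ is a square integrable martingale, $V$ is predictable, and the predictable process
\begin{equation}\label{eq:A}
A_t=w_\bX(0,t)+\langle M\rangle_t+\int_0^t|\d V|
\end{equation}
is bounded by a constant. For a predictable set $E$ and a bounded predictable $H$, we then have
\begin{equation}\label{eq:H2}
\|(\1_EH)\cdot S\|_{\cH^2}\le C\,\Big\|\int_0^T\1_E\dd A\Big\|_{L^\infty}^{1/2}\,\big\|(\1_EH)^*_T\big\|_{L^2},
\end{equation}
where $C$ depends only on the bound for $A$.

\begin{lemma}\label{lem:loc}
Let $\bX$ be a predictable rough path and $S$ a semimartingale. There are stopping times $\zeta$, with $\P(\zeta\le T)$ arbitrarily small, such that $(\bX,S)$ agrees on $[0,\zeta)$ with a bounded pair.
\end{lemma}

\begin{proof}
The first time at which $w_\bX(0,\cdot)\ge L$ is predictable. Freezing $\bX$ just before this time therefore gives a predictable rough path with $w_\bX(0,T)\le L$. By (S3) we may take $S\in\cH^2$, with its canonical decomposition. The process $A$ is then predictable and c\`adl\`ag, hence locally bounded, and it remains to stop once more.
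\end{proof}

\section{Rough differential equations at critical regularity}\label{sec:RDE}

The following notion of solution is in the spirit of Davie \cite{Davie}.

\begin{definition}\label{def:RDE}
A c\`adl\`ag path $Y$ in $\R^m$ \emph{solves the equation driven by} the mixed rough path $\bZ$ if the remainder $R_{s,t}=\delta Y_{s,t}-B_{\bZ_{s,t}}(Y_s)$ satisfies
\begin{equation}\label{eq:Davie}
\sum_{[u,v]\in\cP}|R_{u,v}|\longrightarrow0
\end{equation}
as the mesh size of the partition $\cP$ of $[0,T]$ tends to zero.
\end{definition}

An \emph{Euler sequence} for $\bZ$ on a partition $\cP$ is a family $(y_u)_{u\in\cP}$ such that $y_v=y_u+B_{\bZ_{u,v}}(y_u)$ for all $[u,v]\in\cP$. Given an initial value, let $Y^\cP_t$ be the terminal value of the Euler sequence on $(\cP\cap[0,t])\cup\{t\}$. The path $Y^\cP$ is c\`adl\`ag.

\begin{theorem}\label{thm:RDE}
Let $\gamma\ge p$ and $f\in C^\gamma_b$.
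\begin{enumerate}[(i)]
\item For each $y\in\R^m$ and each mixed rough path $\bZ$ there is a unique solution $Y=\Phi(y,\bZ)$ starting from $y$. It is the uniform limit of $Y^\cP$ as $|\cP|\to0$, and satisfies $\Delta Y_t=B_{\bZ_{t-,t}}(Y_{t-})$. Uniqueness holds even if \eqref{eq:Davie} is only required along one sequence of partitions with vanishing mesh size.
\item There are $\epsilon_0,c,C>0$, depending only on the exponents and $\|f\|_{C^\gamma_b}$, with the following property. If $Y,\tY$ are solutions driven by $\bZ,\tbZ$, and $w_{\bZ}(s,t)+w_{\tbZ}(s,t)\le\epsilon\le\epsilon_0$, then
\begin{equation}\label{eq:local}
\|Y-\tY\|_{p,[s,t]}\le C\big(|Y_s-\tY_s|+\|\bZ-\tbZ\|_{[s,t]}+e^{-c/\epsilon}\big).
\end{equation}
The term $e^{-c/\epsilon}$ may be omitted if $\gamma>p$, or if $\tbZ$ takes values in $\R^m$.
\item For each $L$, the map $\Phi$ is uniformly continuous on $\R^m\times\{\bZ:w_\bZ(0,T)\le L\}$, when solutions are measured in the supremum norm.
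\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm:RDE} in Section~\ref{sec:proof}. Branched equations with jumps were solved for smoother vector fields in \cite{FZ}. For continuous drivers, uniqueness at $\gamma=p$ is due to Davie \cite{Davie} when $p<3$; see \cite[Chapter~10]{FV} for geometric rough paths. By the Euler approximation, $\Phi(y,\bZ)_t$ is a measurable function of $y$ and $\bZ|_{[0,t]}$.

The next lemma is the source of the growth threshold for $\sigma$.

\begin{lemma}\label{lem:growth}
Let $f\in C^p_b$, and let $\bZ$ be a mixed rough path with $\|Z^\tau\|_{p/|\tau|}\le L$ for all $\tau\in\cT^\bullet$. Then
\[
\big(\Phi(y,\bZ)-y\big)^*_T\le C\big(1+\|\bZ\|^\circ\big)^{(p-1)/\kappa},
\]
where $C$ depends only on the exponents, $L$ and $\|f\|_{C^p_b}$.
\end{lemma}

\begin{proof}
Let $Y=\Phi(y,\bZ)$ and $\Theta=1+\|\bZ\|^\circ$, and let $N$ be the $\R^m$-component of $\bZ$. The $\frac{\epsilon_0}2$-greedy partition $(t_i)$ for $w_\bZ$ has $\nu\lesssim\Theta^{p/\kappa}$ intervals. The solutions driven by $\tbZ=N$ are the translates of $N$. By \eqref{eq:local} on $[t_i,t_{i+1})$ and the jump formula at $t_{i+1}$, the oscillation of $Y-N$ on $[t_i,t_{i+1}]$ is therefore at most a constant times $\sum_\tau\|Z^\tau\|_{p/|\tau|,[t_i,t_{i+1}]}$, where the sum is over trees with at least one black vertex. By H\"older's inequality,
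\[
\sum_i\|Z^\tau\|_{p/|\tau|,[t_i,t_{i+1}]}\le\nu^{1-|\tau|/p}\|Z^\tau\|_{p/|\tau|}\lesssim\Theta^{(p-|\tau|)/\kappa}\|Z^\tau\|_{p/|\tau|}.
\]
If $\tau\in\cT^\bullet$, then $|\tau|\ge1$ and the last factor is at most $L$. Otherwise $|\tau|\ge1+\kappa$ and the last factor is at most $\Theta$. Both cases give $\Theta^{(p-1)/\kappa}$. Finally, $N^*_T\le\Theta$ and $\kappa<p-1$.
\end{proof}

\section{The joint lift}\label{sec:lift}

\subsection{Construction and variation estimates}

\begin{definition}
Let $\bX$ be a predictable rough path and $N$ an $\R^m$-valued semimartingale. Their \emph{joint lift} $\bZ=\cJ(\bX,N)$ is the adapted c\`adl\`ag $G$-valued process
\[
\bZ_t=\Lambda_t\star\bX_t,\qquad\text{where}\qquad\Lambda_t=\int_0^t\Ad_{\bX_r}\d N_r\in G^\circ.
\]
\end{definition}

The integrand is predictable and c\`adl\`ag, hence locally bounded. By (G1),
\begin{equation}\label{eq:Zst}
\bZ_{s,t}=\bX_s^{-1}\star\delta\Lambda_{s,t}\star\bX_t.
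\end{equation}
Thus the $\cT^\bullet$-components of $\bZ_{s,t}$ are those of $\bX_{s,t}$, and its $\R^m$-component is $\delta N_{s,t}$. All its $\cT^\circ$-components are linear in $N$, and involve only the increments of $N$ over $[s,t]$. By (S2), lifts agree for as long as their data agree.

By (G3), we have $\bZ_{t-,t}=\bX_{t-,t}\star\Delta N_t=\bX_{t-,t}+\Delta N_t$. A solution driven by $\bZ$ will therefore have the jumps
\begin{equation}\label{eq:jump}
\Delta Y_t=\Delta N_t+B_{\bX_{t-,t}}(Y_{t-}).
\end{equation}
This is the reason for integrating $\Ad_{\bX_r}$ rather than $\Ad_{\bX_{r-}}$.

The following estimate is closely related to the martingale transform bounds of \cite[Theorem~1.1]{FZK}. In our setting it can be deduced directly from L\'epingle's inequality.

\begin{proposition}\label{prop:lift}
Let $q\in[2,\infty)$. Suppose that $w_\bX(0,T)+w_{\tbX}(0,T)\le L$ and $\|\bX-\tbX\|\le\xi$ almost surely, for constants $L$ and $\xi$. Then $\bZ=\cJ(\bX,N)$ and $\tbZ=\cJ(\tbX,\tN)$ satisfy
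\[
\big\|\|\bZ-\tbZ\|^\circ\big\|_{L^q}\le C\big(\|N-\tN\|_{\cH^q}+\xi\|N\|_{\cH^q}\big)
\]
for all $N,\tN\in\cH^q$, where $C$ depends only on the exponents and $L$. In particular, $\big\|\|\bZ\|^\circ\big\|_{L^q}\le C\|N\|_{\cH^q}$.
\end{proposition}

\begin{proof}
The $\R^m$-component is covered by (S1), since $p/\kappa>2$. We therefore fix $\tau\in\cT^\circ$ with $k\ge1$ black vertices. We also fix $r\in(2,p/\kappa)$, and may assume that $\xi>0$.

\emph{Step 1. (A predictable clock)}
Let
\[
A_t=\frac1{L+\#\cT}\Big(w_\bX(0,t)+w_{\tbX}(0,t)+\sum_{\tau'\in\cT^\bullet}\big(\xi^{-1}\|X^{\tau'}-\tX^{\tau'}\|_{p/|\tau'|,[0,t]}\big)^{p/|\tau'|}\Big).
\]
This process is predictable, c\`adl\`ag and non-decreasing, with $A_T\le1$. For $\tau'\in\cT^\bullet$ we have
\begin{equation}\label{eq:clock}
|X^{\tau'}_{s,t}|+|\tX^{\tau'}_{s,t}|+\xi^{-1}|X^{\tau'}_{s,t}-\tX^{\tau'}_{s,t}|\lesssim(\delta A_{s,t})^{|\tau'|/p}.
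\end{equation}

\emph{Step 2. (A single scale)}
Fix $j\in\N_0$, and write $\mathsf d=\mathsf d_{2^{j/p}}$. For $i\in\N_0$, let
\[
\zeta_i=\inf\{t:A_t\ge i2^{-j}\},\qquad E_i=[\zeta_i,\zeta_{i+2})=\{t:i2^{-j}\le A_t<(i+2)2^{-j}\}.
\]
The sets $E_i$ are predictable, and those with indices of the same parity are disjoint. By \eqref{eq:clock}, for $t\in E_i$ the elements $\mathsf d\bX_{\zeta_i,t}$ and $\mathsf d\tbX_{\zeta_i,t}$ are bounded, and differ by $O(\xi)$, uniformly in $i$ and $j$. For $\iota\in\{0,1\}$, define
\[
W^\iota_t=\int_0^t\sum_{i\equiv\iota\ (\mathrm{mod}\ 2)}\1_{E_i}(u)\Ad_{\mathsf d\bX_{\zeta_i,u}}\d N_u,
\]
and define $\tW^\iota$ in the same way from $(\tbX,\tN)$. The two integrands are bounded and predictable, and differ by $O(\xi)$. Hence, by (S1), the variable $\Theta_j=\sum_\iota(\|W^\iota-\tW^\iota\|_r+\xi\|W^\iota\|_r)$ satisfies
\begin{equation}\label{eq:Theta}
\|\Theta_j\|_{L^q}\lesssim\|N-\tN\|_{\cH^q}+\xi\|N\|_{\cH^q},
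\end{equation}
uniformly in $j$.

Any interval $[s,t]$ with $\delta A_{s,t}\le2^{-j}$ lies in some $E_i$. Let $\iota$ be the parity of $i$. On $E_i$, the integrand of $W^\iota$ equals $\mathsf d\Ad_{\bX_{\zeta_i}^{-1}}\Ad_{\bX_u}$ on $\R^m$, by (G4), and $\bX_{\zeta_i}$ is $\cF_{\zeta_i}$-measurable. Thus, almost surely and simultaneously for all such intervals, $\delta W^\iota_{s,t}=\mathsf d\Ad_{\bX_{\zeta_i}^{-1}}\delta\Lambda_{s,t}$. Together with \eqref{eq:Zst}, this gives
\[
\mathsf d\bZ_{s,t}=(\mathsf d\bX_{\zeta_i,s})^{-1}\star\delta W^\iota_{s,t}\star\mathsf d\bX_{\zeta_i,t},
\]
and likewise for $\tbZ$. By (G2), we conclude that
\begin{equation}\label{eq:scale}
|Z^\tau_{s,t}-\tZ^\tau_{s,t}|\lesssim2^{-jk/p}\sum_\iota\big(|\delta(W^\iota-\tW^\iota)_{s,t}|+\xi|\delta W^\iota_{s,t}|\big)\qquad\text{if }\delta A_{s,t}\le2^{-j}.
\end{equation}

\emph{Step 3. (Summation over scales)}
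By \eqref{eq:Theta}, $2^{-jk/p}\Theta_j\to0$ almost surely. The left-hand side of \eqref{eq:scale} therefore vanishes when $\delta A_{s,t}=0$. In any partition, at most $2^{j+1}$ intervals satisfy $2^{-j-1}<\delta A_{s,t}\le2^{-j}$. By \eqref{eq:scale} and H\"older's inequality, the $\ell^{p/|\tau|}$ norm of $Z^\tau-\tZ^\tau$ over these intervals is at most a constant times
\[
2^{-jk/p}\,2^{j(|\tau|/p-1/r)_+}\,\Theta_j=2^{-j\alpha}\Theta_j,\qquad\alpha:=\min\Big\{\frac kp,\frac1r-\frac\kappa p\Big\}>0.
\]
Hence $\|Z^\tau-\tZ^\tau\|_{p/|\tau|}\lesssim\sum_j2^{-j\alpha}\Theta_j$, and \eqref{eq:Theta} gives the estimate. For the last claim, take $\tbX=\bX$ and $\tN=0$.
\end{proof}

By Lemma~\ref{lem:loc}, it follows that $\cJ(\bX,N)$ is almost surely a mixed rough path, for every predictable rough path $\bX$ and every semimartingale $N$.

\subsection{Continuity and Riemann sums}

We write $(y^n,\bX^n,S^n)\to(y,\bX,S)$ if the $\cF_0$-measurable variables $y^n$ tend to $y$ in probability, $\|\bX^n-\bX\|\to0$ in probability, and $S^n\to S$ in the semimartingale topology.

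\begin{lemma}\label{lem:cont}
Let $f\in C^p_b$ and $(y^n,\bX^n,S^n)\to(y,\bX,S)$. Let $H^n,\tH^n$ be uniformly bounded predictable processes with $H^n-\tH^n\to0$ u.c.p. Then
\[
\Phi\big(y^n,\cJ(\bX^n,H^n\cdot S^n)\big)-\Phi\big(y,\cJ(\bX,\tH^n\cdot S)\big)\longrightarrow0\qquad\text{u.c.p.}
\]
\end{lemma}

\begin{proof}
It suffices to argue along subsequences, and we may change the data on events of arbitrarily small probability. By (S3), we may thus assume that $S^n\to S$ in $\cH^2$. Then $H^n\cdot S^n-\tH^n\cdot S\to0$ in $\cH^2$ by dominated convergence, and both terms are bounded in $\cH^2$.

Choose $\xi_n\to0$ with $\P(\|\bX^n-\bX\|\ge\xi_n)\to0$, and choose $L$ large. Freeze $\bX^n$ and $\bX$ just before the first time $t$ at which $\|\bX^n-\bX\|_{[0,t]}\ge\xi_n$ or $w_\bX(0,t)\ge L$, which is a predictable time. Proposition~\ref{prop:lift} now shows that the controls of both lifts are bounded in probability, and that the distance between the lifts tends to zero in probability. We conclude by Theorem~\ref{thm:RDE}(iii).
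\end{proof}

\begin{lemma}\label{lem:Riemann}
Suppose that the whole path $\bX$ is $\cF_0$-measurable, and let $\bZ=\cJ(\bX,N)$. Let $g$ be a bounded adapted process, and let $\tau\in\cT^\circ$ have a black vertex. Then $\sum_{[u,v]\in\cP}g_uZ^\tau_{u,v}\to0$ in probability as $|\cP|\to0$, over partitions of any fixed interval.
\end{lemma}

\begin{proof}
We may move the $\cF_0$-measurable factors in \eqref{eq:Zst} inside the integral. The sum then equals $\int H^\cP\dd N$, where $H^\cP_rz=g_u(\bX_{u,r}\star z\star\bX_{r,v})^\tau$ for $r\in(u,v]$ and $z\in\R^m$. These integrands are dominated by a finite $\cF_0$-measurable variable. As $|\cP|\to0$, right-continuity gives $\bX_{r,v}\to0$, while $(\bX_{u,r}\star z)^\tau=0$ by (G3). Thus $H^\cP\to0$ pointwise, and the dominated convergence theorem for stochastic integrals applies.
\end{proof}

\section{Rough stochastic differential equations}\label{sec:RSDE}

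\subsection{Existence, uniqueness and stability}

\begin{definition}
Let $\sigma$ assign to each adapted c\`adl\`ag $\R^m$-valued process $Y$ a predictable $\R^{m\times\ell}$-valued process $\sigma(Y)$. We call $\sigma$ \emph{locally Lipschitz of growth $\beta\ge0$} if there are constants $K$ and $(K_r)_{r\in\N}$ such that, for all $Y,\tY$, almost surely, for all $t\in(0,T]$,
\begin{align*}
|\sigma_t(Y)|&\le K(1+Y^*_{t-})^\beta,\\
|\sigma_t(Y)-\sigma_t(\tY)|&\le K_r(Y-\tY)^*_{t-}\qquad\text{whenever }Y^*_{t-}\vee\tY^*_{t-}\le r.
\end{align*}
We set $\sigma_0=0$. If $\beta=0$ and $K_r=K$ for all $r$, we call $\sigma$ \emph{bounded Lipschitz}.
\end{definition}

The basic example is $\sigma_t(Y)=\varphi_t(\omega,Y_{t-})$ for a predictable function $\varphi$.

\begin{definition}\label{def:solution}
A \emph{solution} of \eqref{eq:RSDE} with data $(y_0,\bX,S)$ is an adapted c\`adl\`ag process $Y$ with $Y_0=y_0$, almost all of whose paths solve the equation driven by $\cJ(\bX,\sigma(Y)\cdot S)$.
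\end{definition}

This definition does not depend on the choice of $\kappa$.

\begin{theorem}\label{thm:main}
Let $p\in(2,\infty)$ and $f\in C^p_b$, and let $\sigma$ be locally Lipschitz of growth $\beta<\frac{p}{2(p-1)}$. Let $y_0$ be $\cF_0$-measurable, let $S$ be an $\R^\ell$-valued c\`adl\`ag semimartingale, and let $\bX$ be a predictable c\`adl\`ag branched $p$-rough path.
\begin{enumerate}[(i)]
\item The RSDE \eqref{eq:RSDE} has a solution $Y$ on $[0,T]$, and any two solutions are indistinguishable.
\item If $(y_0^n,\bX^n,S^n)\to(y_0,\bX,S)$, then the corresponding solutions converge to $Y$ u.c.p.
\item If $\bX$ is deterministic, or more generally $\cF_0$-measurable, then
\[
Y_t=y_0+\int_0^t\sigma_s(Y)\dd S_s+\lim_{|\cP|\to0}\sum_{[u,v]\in\cP}\ \sum_{\tau\in\cT^\bullet}f_\tau(Y_u)X^\tau_{u,v}
\]
for every $t$, where the limit is taken in probability over partitions of $[0,t]$.
\end{enumerate}
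\end{theorem}

\begin{remark}
When $\bX$ is correlated with $S$, the Riemann sums in (iii) need not converge; compare \cite[Example~1.2]{FZK}. The terms indexed by $\cT^\circ$ then supply the necessary correction, following the integration by parts convention of \cite{BFGJ}.
\end{remark}

All parts of the proof rest on the following comparison result.

\begin{proposition}\label{prop:key}
Let $f,y_0,\bX,S$ be as in Theorem~\ref{thm:main}. Let $H^n,\tH^n$ be predictable processes bounded by $K$, and set $U^n=\Phi(y_0,\cJ(\bX,H^n\cdot S))$ and $\tU^n=\Phi(y_0,\cJ(\bX,\tH^n\cdot S))$. Suppose that
\begin{equation}\label{eq:keyhyp}
|H^n_t-\tH^n_t|\le K(U^n-\tU^n)^*_{t-}+\delta_n\qquad\text{for all }t\in(0,T],
\end{equation}
where the random variables $\delta_n\ge0$ tend to zero in probability. Then $U^n-\tU^n\to0$ u.c.p.
\end{proposition}

\begin{proof}
Replace $(\bX,S)$ by a bounded pair as in Lemma~\ref{lem:loc}, and multiply the integrands by $\1_{(0,\zeta]}$. This leaves $U^n$ and $\tU^n$ unchanged on $[0,\zeta)$, and so preserves \eqref{eq:keyhyp}. We may thus assume that $(\bX,S)$ is bounded, with $A$ as in \eqref{eq:A}.

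We suppress the index $n$; no constant below depends on $n$ or $\epsilon$. Let $\bZ,\tbZ$ be the two lifts, and set
\[
N=(H-\tH)\cdot S,\qquad D_t=1\wedge(U-\tU)^*_t,\qquad\bar\delta=\|1\wedge\delta_n\|_{L^2},\qquad w=w_\bZ+w_{\tbZ}+\delta A.
\]
Then $|H_t-\tH_t|\lesssim D_{t-}+1\wedge\delta_n$. By Proposition~\ref{prop:lift}, the variables $w(0,T)$ are bounded in probability, uniformly in $n$.

\emph{Step 1. (Between two stopping times)}
Let $\zeta\le T$ be a stopping time, let $\epsilon\le\epsilon_0$, and let $\zeta'$ be the $\epsilon$-successor of $\zeta$ for $w$. This is again a stopping time. By \eqref{eq:local},
\[
D_{\zeta'-}\lesssim D_\zeta+\|\bZ-\tbZ\|_{[\zeta,\zeta')}+e^{-c/\epsilon}.
\]
The set $E=\{t\in(\zeta,\zeta']:A_t-A_\zeta\le\epsilon\}$ is predictable, contains $(\zeta,\zeta')$, and satisfies $\int\1_E\dd A\le\epsilon$. By \eqref{eq:Zst}, we have $\|\bZ-\tbZ\|_{[\zeta,\zeta')}\le\|\cJ(\bX,\1_E\cdot N)\|^\circ$. Proposition~\ref{prop:lift} and \eqref{eq:H2} thus give
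\[
\|D_{\zeta'-}\|_{L^2}\lesssim\|D_\zeta\|_{L^2}+\sqrt\epsilon\big(\|D_{\zeta'-}\|_{L^2}+\bar\delta\big)+e^{-c/\epsilon}.
\]
After decreasing $\epsilon_0$, we can absorb the term $\sqrt\epsilon\|D_{\zeta'-}\|_{L^2}$ into the left-hand side.

Next, \eqref{eq:jump} gives $D_{\zeta'}\lesssim D_{\zeta'-}+|\Delta N_{\zeta'}|$. Applying \eqref{eq:H2} to the set $(0,\zeta']$, we get $\|\Delta N_{\zeta'}\|_{L^2}\lesssim\|D_{\zeta'-}\|_{L^2}+\bar\delta$. Hence, for some $C_0\ge1$,
\begin{equation}\label{eq:onestep}
\|D_{\zeta'}\|_{L^2}\le C_0\big(\|D_\zeta\|_{L^2}+\bar\delta+e^{-c/\epsilon}\big).
\end{equation}

\emph{Step 2. (Iteration)}
Given $\eta>0$, choose $L$ such that $\P(w(0,T)>L)\le\eta^2$ for all $n$. Take $\delta$ and $\epsilon_1,\dots,\epsilon_k$ from Lemma~\ref{lem:Osgood}. Let $\zeta_0=0$, and let $\zeta_i$ be the $\epsilon_i$-successor of $\zeta_{i-1}$. For large $n$ we have $\bar\delta\le\delta$, so \eqref{eq:onestep} gives $\|D_{\zeta_k}\|_{L^2}\le\eta$. On $\{\zeta_k<T\}$ we have $w(0,T)\ge\sum_i\epsilon_i>L$. Therefore $\|D_T\|_{L^2}\le2\eta$ for all large $n$.
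\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Solutions are the fixed points of the map
\[
\Psi(Y)=\Phi\big(y_0,\cJ(\bX,\sigma(Y)\cdot S)\big).
\]
If two processes agree on $[0,\zeta)$, then their images under $\sigma$ and under $\Psi$ agree on $[0,\zeta]$. In Steps 1 to 3 we assume that $\sigma$ is bounded Lipschitz.

\emph{Step 1. (Approximate solutions are close)}
Suppose that $Y^n-\Psi(Y^n)\to0$ and $\tY^n-\Psi(\tY^n)\to0$ u.c.p. Proposition~\ref{prop:key} applies with $H^n=\sigma(Y^n)$ and $\tH^n=\sigma(\tY^n)$, and shows that $Y^n-\tY^n\to0$ u.c.p. In particular, solutions are unique.

\emph{Step 2. (Existence)}
We use a level-crossing approximation, in the manner of \cite{Bichteler}. Fix $n$, and let $\zeta_0=0$ and $Y^{(0)}\equiv y_0$. Given $Y^{(k)}$, let
\[
\zeta_{k+1}=\inf\big\{t>\zeta_k:|\Psi(Y^{(k)})_t-Y^{(k)}_t|\ge1/n\big\}.
\]
Let $Y^{(k+1)}$ equal $Y^{(k)}$ before $\zeta_{k+1}$, and equal $\Psi(Y^{(k)})_{\zeta_{k+1}}$ from then on.

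The process $H=\sum_k\sigma(Y^{(k)})\1_{(\zeta_k,\zeta_{k+1}]}$ is bounded and predictable, so $U=\Phi(y_0,\cJ(\bX,H\cdot S))$ is c\`adl\`ag on $[0,T]$. It agrees with $\Psi(Y^{(k)})$ on $[0,\zeta_{k+1}]$. Hence $|U_{\zeta_{k+1}}-U_{\zeta_k}|\ge1/n$ whenever $\zeta_{k+1}\le T$, which can happen only finitely often. Thus $Y^n:=\lim_kY^{(k)}$ is adapted and c\`adl\`ag, $\Psi(Y^n)=U$, and $|Y^n-\Psi(Y^n)|\le1/n$.

Applying Step 1 to arbitrary pairs of subsequences, we see that $(Y^n)$ is Cauchy u.c.p. Let $Y$ be its limit. By Lemma~\ref{lem:cont}, $\Psi(Y^n)\to\Psi(Y)$, and so $Y=\Psi(Y)$.

\emph{Step 3. (Stability)}
Now let $Y^n$ be the solution with data $(y^n_0,\bX^n,S^n)$. Lemma~\ref{lem:cont}, with $H^n=\tH^n=\sigma(Y^n)$, shows that $Y^n-\Psi(Y^n)\to0$ u.c.p. By Step 1, $Y^n\to Y$ u.c.p.

\emph{Step 4. (Truncation)}
For general $\sigma$ and $r\in\N$, let $\sigma^r(Y)=\sigma(\pi_r(Y))$, where $\pi_r$ is the projection onto the closed ball of radius $r$. This coefficient is bounded Lipschitz, and satisfies the same growth bound as $\sigma$. Let $Y^r$ be the corresponding solution, and let $\Omega_r=\{(Y^r)^*_T<r\}$.

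Let $Y$ be any solution with coefficient $\sigma$, or with coefficient $\sigma^{r'}$ for some $r'\ge r$. Let $\zeta=\inf\{t:|Y_t|\ge r\}$. Applying Proposition~\ref{prop:key} to the constant sequences $\sigma^r(Y)\1_{(0,\zeta]}$ and $\sigma^r(Y^r)\1_{(0,\zeta]}$, we find that $Y=Y^r$ on $[0,\zeta]$. It follows that
\begin{equation}\label{eq:patch}
Y=Y^r\ \text{ on }[0,T],\text{ almost surely on }\Omega_r.
\end{equation}

\emph{Step 5. (Non-explosion)}
We show that $\P(\Omega_r)\to1$. Since $\beta(p-1)<p/2$, we may choose $\kappa$ in \eqref{eq:kappa} such that $\beta':=\beta(p-1)/\kappa<1$. Fix $L>0$, and take $\zeta$ and a bounded pair $(\bX',S')$ from Lemma~\ref{lem:loc}. Set
\[
H=\sigma^r(Y^r)\1_{(0,\zeta]}\1_{\{|y_0|\le L\}},\qquad\bZ=\cJ(\bX',H\cdot S'),\qquad\Theta=1+\|\bZ\|^\circ.
\]
On $\{|y_0|\le L\}$, the process $Y^r$ agrees with $\Phi(y_0,\bZ)$ on $[0,\zeta)$. By Lemma~\ref{lem:growth}, it is bounded there by $C\Theta^{(p-1)/\kappa}$, so that $|H|\le C\Theta^{\beta'}$. Proposition~\ref{prop:lift}, \eqref{eq:H2} and Jensen's inequality give
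\[
\|\Theta\|_{L^2}\le1+C\|\Theta\|_{L^2}^{\beta'},
\]
with $C$ independent of $r$. The left-hand side is finite because $H$ is bounded, and it is therefore bounded uniformly in $r$. As the event $\{|y_0|\le L,\ \zeta>T\}$ has probability arbitrarily close to one, the variables $(Y^r)^*_T$ are bounded in probability. Hence $\P(\Omega_r)\to1$.

\emph{Step 6. (Conclusion)}
By \eqref{eq:patch} and Step 5, the sequence $(Y^r)$ is almost surely eventually constant. By locality, its limit $Y$ is a solution, and by \eqref{eq:patch} it is the only one. This proves (i).

For (ii), let $Y^{n,r}$ and $\Omega^n_r$ correspond to the $n$th data. By Step 3, $Y^{n,r}\to Y^r$ u.c.p., so $\P(\Omega_r\setminus\Omega^n_r)\to0$ as $n\to\infty$. On $\Omega_r\cap\Omega^n_r$ we have $Y^n-Y=Y^{n,r}-Y^r$, and (ii) follows by letting $r\to\infty$.

Finally, \eqref{eq:Davie} shows that $Y_t-y_0$ is the limit of $\sum_{[u,v]\in\cP}\sum_{\tau\in\cT}f_\tau(Y_u)Z^\tau_{u,v}$, where now $\bZ=\cJ(\bX,\sigma(Y)\cdot S)$. The single white vertices contribute the It\^o integral. The other trees in $\cT^\circ$ contribute nothing, by Lemma~\ref{lem:Riemann}. This proves (iii).
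\end{proof}

\subsection{A Lipschitz estimate}

\begin{theorem}\label{thm:Lip}
Let $\gamma>p>2$, $q\in[2,\infty)$ and $f\in C^\gamma_b$, and let $\sigma$ be bounded Lipschitz. Let $\bX,\tbX$ be deterministic branched $p$-rough paths. Suppose that $S,\tS$ have decompositions for which
\begin{equation}\label{eq:slice}
\E\big[\{S\}_{(s,t]}^q\,\big|\,\cF_s\big]\vee\E\big[\{\tS\}_{(s,t]}^q\,\big|\,\cF_s\big]\le\varpi(s,t)^\alpha\qquad\text{for all }s\le t,
\end{equation}
where $\alpha>0$ and $\varpi$ is a deterministic regular control. Suppose also that $(\varpi+w_\bX+w_{\tbX})(0,T)\le L$. Then the solutions with data $(y_0,\bX,S)$ and $(\ty_0,\tbX,\tS)$ satisfy
\[
\big\|\|Y-\tY\|_p\big\|_{L^q}\le C\big(\|y_0-\ty_0\|_{L^q}+\|S-\tS\|_{\cH^q}+\|\bX-\tbX\|\big),
\]
where $C$ depends only on the exponents, $K$, $L$ and $\|f\|_{C^\gamma_b}$.
\end{theorem}

\begin{remark}
By \cite[Lemmas~2.11 and 2.12]{AP}, condition \eqref{eq:slice} holds for $S_t=(t,M_t)$ whenever the martingale $M$ belongs to $V^{p'}L^{q,\infty}$ for some finite $p'$. The estimate in \cite[Theorem~5.2]{AP} concerns the $p$-variation of $t\mapsto Y_t-\tY_t$ as a path in $L^q$. For $q\le p$, which is the range relevant to L\'evy noise there, our left-hand side dominates this quantity by Minkowski's inequality.
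\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:Lip}]
Let $N=\sigma(Y)\cdot S$ and $\tN=\sigma(\tY)\cdot\tS$, with lifts $\bZ$ and $\tbZ$. Fix a decomposition of $S-\tS$, and set
\[
\xi=\|\bX-\tbX\|,\qquad z=\xi^q+\E\big[\{S-\tS\}_{(0,T]}^q\big],\qquad D_t=|y_0-\ty_0|+\|Y-\tY\|_{p,[0,t]}.
\]
Let $\eta\le\epsilon_0/2$ be a small constant, to be chosen below, and let $\lambda=\eta^{\alpha/q}$. The $\eta$-greedy partition for $\varpi+w_\bX+w_{\tbX}$ has at most $1+L/\eta$ intervals. It thus suffices to show, for each such interval $[s,t]$, that $\E[D_t^q]\lesssim\E[D_s^q]+z$. We may assume that the right-hand side is finite.

\emph{Step 1. (Stopping times)}
Let $\zeta_0=s$, and let $\zeta_{k+1}$ be the minimum of $t$ and the $\epsilon_0$-successor of $\zeta_k$ for $w_\bZ+w_{\tbZ}$. Set
\[
\Omega_k=\{\zeta_k<t\},\qquad I_k=[\zeta_k,\zeta_{k+1}]\cap[s,t),\qquad E_k=I_k\setminus\{\zeta_k\},
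\]
and let $N^k=\1_{E_k}\cdot N$ and $\tN^k=\1_{E_k}\cdot\tN$. For an $\cF_{\zeta_k}$-measurable event $\Omega'\subseteq\Omega_k$, Lemma~\ref{lem:Emery}(i) gives
\begin{equation}\label{eq:Nk}
\|\1_{\Omega'}N^k\|_{\cH^q}+\|\1_{\Omega'}\tN^k\|_{\cH^q}\lesssim\lambda\,\P(\Omega')^{1/q}.
\end{equation}
On $\Omega_{k+1}$, the trees in $\cT^\circ$ contribute at least $\epsilon_0/2$ to $(w_\bZ+w_{\tbZ})(\zeta_k,\zeta_{k+1})$. By \eqref{eq:Nk}, Proposition~\ref{prop:lift} and Markov's inequality, it follows that
\begin{equation}\label{eq:geometric}
\P(\Omega_{k+1}\,|\,\cF_{\zeta_k})\lesssim\lambda^q\1_{\Omega_k}.
\end{equation}
In particular, $\P(\Omega_k)\le2^{-k}$ if $\eta$ is small.

\emph{Step 2. (A recursion)}
Let $\rho_k=\|\bZ-\tbZ\|_{I_k}$ and $D^{(k)}=\sup_{I_k}D$, both understood to vanish outside $\Omega_k$. We apply \eqref{eq:local}, without the exponential term, on $[\zeta_k,\zeta_{k+1})$, and \eqref{eq:jump} at $\zeta_{k+1}$ if this time belongs to $I_k$. This gives
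\begin{equation}\label{eq:Dk}
D^{(k)}\lesssim D_{\zeta_k}\1_{\Omega_k}+\rho_k.
\end{equation}
The constant is deterministic, because $\Delta N$ enters \eqref{eq:jump} additively. Let
\[
u_k=\E[D_{\zeta_k}^q\1_{\Omega_k}],\qquad v_k=\E[\rho_k^q],\qquad z_k=\xi^q\P(\Omega_k)+\E\big[\{S-\tS\}_{E_k}^q\big].
\]
Here $v_k<\infty$ by Proposition~\ref{prop:lift}. Since the $E_k$ are disjoint and $q\ge2$, we have $\sum_kz_k\lesssim z$.

Write $N-\tN=(\sigma(Y)-\sigma(\tY))\cdot S+\sigma(\tY)\cdot(S-\tS)$. On $E_k$, we estimate the first term by Lemma~\ref{lem:Emery}(ii), with $I=(s,t)$ and
\[
F_r=1\wedge\sup\{(Y-\tY)^*_u:u\in I_k,\ u\le r\}\le D^{(k)},\qquad\sup\emptyset:=0.
\]
Combining this with Proposition~\ref{prop:lift}, \eqref{eq:Nk} and \eqref{eq:Dk}, we obtain
\[
v_k\lesssim\|N^k-\tN^k\|_{\cH^q}^q+\xi^q\P(\Omega_k)\lesssim\lambda^q(u_k+v_k)+z_k.
\]
On the other hand, \eqref{eq:geometric} and \eqref{eq:Dk} give $u_{k+1}\lesssim\lambda^qu_k+v_k$. For small $\eta$, we deduce that $v_k\lesssim\lambda^qu_k+z_k$ and $u_{k+1}\le\frac12u_k+Cz_k$. Since the intervals $I_k$ cover $[s,t)$, it follows that
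\[
\E[D_{t-}^q]\le\sum_k\E[(D^{(k)})^q]\lesssim\sum_k(u_k+v_k)\lesssim\E[D_s^q]+z.
\]

\emph{Step 3. (The endpoint)}
By \eqref{eq:jump}, $D_t\lesssim D_{t-}+\xi+|\Delta(N-\tN)_t|$. Lemma~\ref{lem:Emery}(ii), with $I=(0,T]$ and $F_r=1\wedge\sup_{u\le r,\,u<t}|Y_u-\tY_u|$, shows that $\E[|\Delta(N-\tN)_t|^q]\lesssim\E[D_{t-}^q]+z$. This completes the proof.
\end{proof}

\subsection{Consistency with mixed moment solutions}

Let $p<3$ and $f\in C^3_b$, and let $\bX=(X,\X)$ be deterministic. The equation solved in \cite[Theorem~5.2]{AP} is
\begin{equation}\label{eq:AP}
Y_t=y_0+\int_0^tb_s(Y_s)\dd s+\int_0^t\varphi_s(Y_{s-})\dd M_s+\int_0^tf(Y_s)\dd\bX_s.
\end{equation}
Here $M\in V^pL^{q,\infty}$ with $q\ge2$, the random functions $b,\varphi$ are bounded and Lipschitz, and the last term is a rough stochastic integral. The case $p=2$ is included by increasing $p$ slightly. We may take $b$ to be predictable, by replacing it componentwise with $\limsup_kk\int_{(t-1/k)_+}^tb_s\dd s$. The data are then covered by Theorem~\ref{thm:main}, with $S_t=(t,M_t-M_0)$ and $\sigma_t(Y)=(b_t,\varphi_t)(Y_{t-})$.

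\begin{proposition}\label{prop:consistency}
The solution of \eqref{eq:AP} in the sense of \cite{AP} is the solution given by Theorem~\ref{thm:main}.
\end{proposition}

A related identification is obtained by other means in \cite{DFP}.

\begin{proof}
Let $Y$ be the solution of \cite{AP}. Let $N=\sigma(Y)\cdot S$, $\bZ=\cJ(\bX,N)$ and $\Pi_{s,t}=\int_{(s,t]}\d N_r\otimes\delta X_{r,t}$. By \eqref{eq:Zst},
\[
\Xi_{s,t}:=B_{\bZ_{s,t}}(Y_s)=\delta N_{s,t}+f(Y_s)\delta X_{s,t}+(\D f\,f)(Y_s)\X_{s,t}+\D f(Y_s)\Pi_{s,t}.
\]
By \cite[Lemma~4.3]{AP}, the Riemann sums of the two middle terms converge in $L^2$ to the rough stochastic integral. By Lemma~\ref{lem:Riemann}, the Riemann sums of $\Xi$ over $[s,t]$ thus converge to $\delta Y_{s,t}$ in probability.

The estimates in \cite[Lemma~4.3]{AP}, together with \cite[Lemma~2.11 and Remark~4.2]{AP} and the It\^o isometry, provide a regular control $\varpi$ such that
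\begin{align*}
|\delta X_{s,t}|+\|\delta Y_{s,t}\|_{L^2}&\le\varpi(s,t)^{1/p},\\
|\X_{s,t}|+\|\Pi_{s,t}\|_{L^2}+\|\delta Y_{s,t}-\delta N_{s,t}-f(Y_s)\delta X_{s,t}\|_{L^2}&\le\varpi(s,t)^{2/p}.
\end{align*}
Since $\delta\Pi_{s,u,t}=\delta N_{s,u}\otimes\delta X_{u,t}$, we have
\begin{align*}
-\delta\Xi_{s,u,t}={}&\big(\delta f(Y)_{s,u}-\D f(Y_s)(\delta N_{s,u}+f(Y_s)\delta X_{s,u})\big)\delta X_{u,t}\\
&+\delta(\D f\,f)(Y)_{s,u}\X_{u,t}+\delta\D f(Y)_{s,u}\Pi_{u,t}.
\end{align*}
Taylor's formula and the Cauchy--Schwarz inequality give $\|\delta\Xi_{s,u,t}\|_{L^1}\lesssim\varpi(s,t-)^{1/p}\varpi(s,t)^{2/p}$ for $s<u<t$. By Lemma~\ref{lem:sewing} in the space $L^1$, and Fatou's lemma,
\[
\|\delta Y_{s,t}-\Xi_{s,t}\|_{L^1}\lesssim\varpi(s,t-)^{1/p}\varpi(s,t)^{2/p}\le\varpi(s,t-)^{3/p-1}\varpi(s,t).
\]
Choose partitions with vanishing mesh size which refine the $\frac1n$-greedy partitions for $\varpi$. Along these, \eqref{eq:Davie} holds in $L^1$, and hence almost surely along a subsequence. By Theorem~\ref{thm:RDE}(i), $Y=\Phi(y_0,\bZ)$.
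\end{proof}

\section{Optimality of the assumptions}\label{sec:sharp}

Our first example shows that the growth exponent in Theorem~\ref{thm:main} cannot exceed $\frac{p}{2(p-1)}$. The martingale makes $f(Y)$ oscillate in resonance with $X$.

\begin{example}
Let $p>2$ and $\beta>\frac p{2(p-1)}$. Choose $p'\in(1,p)$ with $2\beta(1-1/p')>1$, and times $0<t_1<t_2<\cdots$ increasing to $T$. Set $h_j=j^{-1/p'}$ and $a_j=1+\sum_{i<j}h_i$, so that $a_j$ is of order $j^{1-1/p'}$. With independent symmetric signs $\chi_j$, let
\[
X_t=\sum_{t_j\le t}(-1)^{j-1}h_j,\qquad S_t=\pi\sum_{t_j\le t}a_j^{-\beta}\chi_j.
\]
Then $S$ is a martingale whose quadratic variation is finite and deterministic. In particular, it belongs to $V^2L^{q,\infty}$ for every $q\in[2,\infty)$. Each increment of $X$ is bounded by the first jump it contains, so $X$ has finite $p$-variation. We give $X$ its canonical lift $X^\tau_{s,t}=(\delta X_{s,t})^{\#\tau}/\tau!$, where $\tau!$ is the tree factorial. Consider
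\[
\d Y^1_t=(1\vee|Y^2_{t-}|)^\beta\dd S_t,\qquad\d Y^2_t=\cos(Y^1_{t-})\dd\bX_t,\qquad Y_0=(0,1).
\]
The field $f(y)=(0,\cos y^1)$ is bounded with all its derivatives, and $f_\tau=0$ for every black tree with more than one vertex.

Any solution is constant between the times $t_j$. Suppose that $\cos(Y^1_{t_j-})=(-1)^{j-1}$ and $Y^2_{t_j-}=a_j$, as is the case for $j=1$. Then \eqref{eq:jump} gives $\Delta Y^1_{t_j}=\pm\pi$ and $\Delta Y^2_{t_j}=h_j$, so the same holds for $j+1$. Hence $Y^2_t\to\infty$ as $t\nearrow T$, and there is no solution on $[0,T]$. For $\beta=1$, the coefficient $\sigma$ is globally Lipschitz.
\end{example}

Our second example shows that $C^p_b$ cannot be replaced by $C^\gamma_b$ for any $\gamma<p$, even when $\sigma=0$. Davie \cite{Davie} gave continuous examples for $p<3$. We adapt his idea to a pure jump path, which works for all $p$.

\begin{example}
It suffices to consider non-integer $\gamma\in(p-1,p)$. Choose $p'\in(\gamma,p)$, and let $h_j=j^{-1/p'}$. The sum $\sum_{i>j}h_i^{\gamma+1}$ is of order $j^{1-\gamma/p'}h_j$, so it exceeds $h_j$ for all $j\ge j_0$, say.

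Let $\phi$ be smooth, with $\phi=0$ on $(-\infty,0]$ and $\phi=1$ on $[1,\infty)$. On $\R^2$, let $g(y)=(y^1)^\gamma\phi(y^2/y^1)$ for $y^1>0$, and $g(y)=0$ otherwise. Then $|\D^lg(y)|\lesssim(y^1)^{\gamma-l}$ for each $l$ and all $y^1>0$. After multiplication by a cutoff in $y^1$ which equals one on $[-2,2]$, we thus have $g\in C^\gamma_b$. Let $f_1=(1,0)$ and $f_2=(0,g)$. For $\tau\in\cT^\bullet\setminus\{\bullet_1\}$, the first component of $f_\tau$ vanishes, and
\begin{equation}\label{eq:ftau}
|f_\tau(y)|\lesssim(y^1)^{\gamma+1-\#\tau}\qquad\text{for }0\le y^1\le1,
\end{equation}
where the exponent is positive.

Let $b_j\in G^\bullet$ have components $b_j^{\bullet_1}=-h_j$ and $b_j^{\bullet_2}=h_j$, all others being zero. Let $s_j=T/(2j+1)$ and $t_j=T/(2j)$. Define $\bX=b_j^{-1}$ on $[s_j,t_j)$ for $j\ge j_0$, and $\bX=0$ elsewhere. We assign the size $h_j$ to the jumps at $s_j$ and $t_j$. If $h$ is the largest size of a jump in $(u,v]$, then $|X^\tau_{u,v}|\lesssim h^{\#\tau}$ by (G4). Hence $\bX$ is a c\`adl\`ag branched $p$-rough path.

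Let $Y^1_t=X^{\bullet_1}_{0,t}$, and let either
\[
Y^2_t=0\qquad\text{or}\qquad Y^2_t=\sum_{j\ge j_0,\ t_j\le t}h_j^{\gamma+1}.
\]
In both cases, $R_{u,v}=0$ whenever $(u,v]$ contains at most one jump. At $s_j$, this follows from \eqref{eq:ftau} with $y^1=0$. At $t_j$, it holds because $h_jg(Y_{t_j-})$ equals $0$ in the first case and $h_j^{\gamma+1}$ in the second.

For any other interval we have $Y^1_u\le h$. By \eqref{eq:ftau}, $|R_{u,v}|$ is then at most a constant times the sum of $h_j^{\gamma+1}$ over the jumps in $(u,v]$. These numbers are summable, and any given finite set of jumps is isolated by all sufficiently fine partitions. Thus \eqref{eq:Davie} holds, and we have two solutions starting from the origin.
\end{example}

\section{Proof of Theorem~\ref{thm:RDE}}\label{sec:proof}

We follow Davie's strategy \cite{Davie} of deriving estimates for Euler sequences which are uniform in the partition. At critical regularity, Young's point removal argument produces a harmonic series. We cut this series off at an exponentially large index, which is the origin of the term $e^{-c/\epsilon}$.

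In this section $n=\lfloor p\rfloor$, and $p\theta$ denotes the smallest number in $\N_0+\kappa\N_0$ which exceeds $p$. Thus $\theta>1$ and $p\theta\le n+1$. By decreasing $\gamma$, we may assume that $p\le\gamma<p\theta$. We use the elementary bound
\begin{equation}\label{eq:fourpoint}
\Lip\big(g(\cdot+v)-g\big)\lesssim\|g\|_{C_b^{1+\alpha}}|v|^\alpha,\qquad\alpha\in[0,1].
\end{equation}
For $a,b\in G$ and $h\in(0,1]$, let $|a|_h=\max_\tau h^{-|\tau|}|a^\tau|$ and
\[
\Gamma_{a,b}(y)=B_a(y)+B_b\big(y+B_a(y)\big)-B_{a\star b}(y).
\]

\begin{lemma}\label{lem:defect}
If $|a|_h,|b|_h,|\tilde a|_h,|\tilde b|_h\le1$, then
\[
\sup|\Gamma_{a,b}|\lesssim h^{p\theta},\qquad\Lip(\Gamma_{a,b})\lesssim h^\gamma,\qquad\sup|\Gamma_{a,b}-\Gamma_{\tilde a,\tilde b}|\lesssim\big(|a-\tilde a|_h+|b-\tilde b|_h\big)h^{p\theta}.
\]
\end{lemma}

\begin{proof}
Expand each $f_\tau(y+v)$ in $v$ to order $l=n-\#\tau$, with remainder $T_\tau(y,v)$, and substitute $v=B_a(y)$. The Taylor polynomials contain all the terms of the sum in \eqref{eq:composition}. Hence $\Gamma_{a,b}(y)$ is the sum of $\sum_\tau b^\tau T_\tau(y,B_a(y))$ and finitely many terms of the form
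\[
\frac1{j!}\,b^\tau a^{\tau_1}\cdots a^{\tau_j}\,\D^jf_\tau(f_{\tau_1},\dots,f_{\tau_j})(y),\qquad j\le n-\#\tau,\quad|\tau|+\sum_i|\tau_i|\ge p\theta.
\]
The functions of $y$ appearing here are bounded and Lipschitz, so these terms satisfy all three estimates.

For the remainders, note that $g=\D^lf_\tau\in C_b^{1+\gamma-n}$. We have $T_\tau(y,v)=g(y+v)-g(y)$ if $l=0$, and otherwise
\[
T_\tau(y,v)=\int_0^1\frac{(1-r)^{l-1}}{(l-1)!}\big(g(y+rv)-g(y)\big)v^{\otimes l}\dd r.
\]
For $|v|\lesssim h$, it follows that $|T_\tau|\lesssim h^{l+1}$, and that $T_\tau$ has Lipschitz constant $O(h^l)$ in $v$. By \eqref{eq:fourpoint}, it has Lipschitz constant $O(h^{l+\gamma-n})$ in $y$. The three estimates now follow from the bounds $|b^\tau|\le|b|_hh^{n-l}$ and $\|B_a\|_{C^1_b}\lesssim|a|_hh$, applied also to $b-\tilde b$ and $a-\tilde a$.
\end{proof}

\begin{lemma}\label{lem:sewing}
Let $\cP$ be a partition, and let $w_1,w_2,w_3$ be controls on $\cP$. Let $Q$ be a two-parameter function on $\cP$ with values in a normed space. Suppose that
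\[
|\delta Q_{s,u,t}|\le F\big(w_1(s,t),w_2(s,t),w_3(s,t)\big)\qquad\text{for }s<u<t\text{ in }\cP,
\]
where $F\ge0$ is non-decreasing in each variable. Then, for $s<t$ in $\cP$,
\[
\Big|Q_{s,t}-\sum_{[u,v]\in\cP\cap[s,t]}Q_{u,v}\Big|\le\sum_{j\ge1}F\Big(\frac{6w_1(s,t)}j,\frac{6w_2(s,t)}j,\frac{6w_3(s,t)}j\Big).
\]
\end{lemma}

\begin{proof}
Consider a subpartition of $\cP\cap[s,t]$ with $j$ interior points, and write $u^\pm$ for the neighbours of an interior point $u$. By superadditivity, $\sum_u\sum_iw_i(u^-,u^+)/w_i(s,t)\le6$, where $0/0=0$. Some $u$ therefore satisfies $w_i(u^-,u^+)\le6w_i(s,t)/j$ for all $i$. Removing this point changes the Riemann sum by $\delta Q_{u^-,u,u^+}$. We repeat this until no interior point remains.
\end{proof}

In the next lemma, $y$ is an Euler sequence for $\bZ$ on a partition $\cP$ of $[s_0,t_0]$, and $\ty$ is an \emph{arbitrary} sequence on $\cP$. Their remainders, with respect to $\bZ$ and $\tbZ$, are denoted by $R$ and $\tR$. We set
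\[
w=w_\bZ+w_{\tbZ},\qquad\rho=\|\bZ-\tbZ\|_{[s_0,t_0]},\qquad\err=\sum_{[u,v]\in\cP}|\tR_{u,v}|,
\]
and write $\|\cdot\|_{p,\cP}$ for the $p$-variation over subpartitions of $\cP$.

\begin{lemma}\label{lem:discrete}
There are $\epsilon_0\in(0,\frac12]$ and $c>0$ such that, if $w(s_0,t_0)\le\epsilon\le\epsilon_0$, then
\begin{align}
|R_{s,t}|&\lesssim w_\bZ(s,t)^\theta\qquad\text{for }s<t\text{ in }\cP,\label{eq:apriori}\\
\|y-\ty\|_{p,\cP}&\lesssim|y_{s_0}-\ty_{s_0}|+\rho+\err+e^{-c/\epsilon}.\label{eq:discrete}
\end{align}
The last term may be omitted if $\gamma>p$, or if $\tbZ$ takes values in $\R^m$.
\end{lemma}

\begin{proof}
For $s<u<t$ in $\cP$, write $B=B_{\bZ_{u,t}}$ and $\Gamma=\Gamma_{\bZ_{s,u},\bZ_{u,t}}$, and define $\tB,\widetilde\Gamma$ likewise. Since $y_s+B_{\bZ_{s,u}}(y_s)=y_u-R_{s,u}$, we have
\begin{equation}\label{eq:deltaR}
\delta R_{s,u,t}=\Gamma(y_s)+B(y_u)-B(y_u-R_{s,u}).
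\end{equation}
The same identity holds with tildes.

\emph{Step 1. (A priori bound)}
Let $w_R(s,t)$ be the $1$-variation of $R$ over $\cP\cap[s,t]$, which is finite. By \eqref{eq:deltaR} and Lemma~\ref{lem:defect}, $|\delta R_{s,u,t}|\lesssim(w_\bZ^{1/p}w_R+w_\bZ^\theta)(s,t)$. As $R$ vanishes on consecutive points, Lemma~\ref{lem:sewing} gives the same bound for $|R_{s,t}|$. Summing over subpartitions, we get $w_R\lesssim\epsilon_0^{1/p}w_R+w_\bZ^\theta$. This yields \eqref{eq:apriori} when $\epsilon_0$ is small.

\emph{Step 2. (The difference of the remainders)}
Let $Q=R-\tR$, with $1$-variation control $w_Q$, and let $\mu=\max_\cP|y-\ty|$. Set
\[
\hat w(s,t)=w(s,t)+\frac1{2\#\cT}\sum_{\tau\in\cT}\big(\rho^{-1}\|Z^\tau-\tZ^\tau\|_{p/|\tau|,[s,t]}\big)^{p/|\tau|},
\]
omitting the sum if $\rho=0$. Then $\hat w\le1$ and $|Z^\tau_{s,t}-\tZ^\tau_{s,t}|\lesssim\rho\,\hat w(s,t)^{|\tau|/p}$. By \eqref{eq:deltaR}, $\delta Q_{s,u,t}=I_1+I_2+I_3$, where
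\begin{align*}
I_1&=(\Gamma-\widetilde\Gamma)(y_s)+(B-\tB)(y_u)-(B-\tB)(y_u-R_{s,u}),\\
I_2&=\widetilde\Gamma(y_s)-\widetilde\Gamma(\ty_s)+\big(\tB(y_u)-\tB(y_u-R_{s,u})\big)-\big(\tB(\ty_u)-\tB(\ty_u-R_{s,u})\big),\\
I_3&=\tB(\ty_u-\tR_{s,u})-\tB(\ty_u-R_{s,u}).
\end{align*}
In what follows, all controls are evaluated at $(s,t)$. Lemma~\ref{lem:defect} and \eqref{eq:apriori} give
\[
|I_1|\lesssim\rho\,\hat w^\theta,\qquad|I_2|\lesssim w^\theta,\qquad|I_3|\lesssim w^{1/p}w_Q.
\]
For a second bound on $I_2$, we apply \eqref{eq:fourpoint} to $f_\tau$ with $\alpha_\tau=1\wedge(\gamma-\#\tau)$. Since $|R_{s,u}|\lesssim w$ and $\#\tau/p+\alpha_\tau\ge\gamma/p$, we find that
\[
|I_2|\lesssim\mu\Big(w^{\gamma/p}+\sum_\tau w^{\#\tau/p+\alpha_\tau}\Big)\lesssim\mu\,w^{\gamma/p}.
\]
Lemma~\ref{lem:sewing}, with the controls $w$, $\hat w$ and $w_Q$, now gives
\[
|Q_{s,t}|\lesssim\sum_{[u,v]\in\cP\cap[s,t]}|\tR_{u,v}|+\rho\,\hat w+w^{1/p}w_Q+w\,\Sigma,\qquad\Sigma:=\sum_{j\ge1}\min\{\mu j^{-\gamma/p},j^{-\theta}\}.
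\]
We sum over subpartitions and absorb the term containing $w_Q$. For small $\epsilon_0$, this gives
\[
w_Q(s_0,t_0)\lesssim\err+\rho+\epsilon\Sigma.
\]

\emph{Step 3. (Absorption)}
We have $\delta(y-\ty)_{s,t}=B_{\bZ_{s,t}}(y_s)-B_{\tbZ_{s,t}}(\ty_s)+Q_{s,t}$, and hence
\[
\|y-\ty\|_{p,\cP}\lesssim\err+\rho+\epsilon^{1/p}\mu+\epsilon\Sigma.
\]
If $\tbZ$ takes values in $\R^m$, then $I_2=0$ and the term $\epsilon\Sigma$ is absent. If $\gamma>p$, then $\Sigma\lesssim\mu$. In general, we split the series at $j=e^{c_1/\epsilon}$, for some $c_1>0$. This gives
\[
\epsilon\Sigma\lesssim(\epsilon+c_1)\mu+e^{-c_1(\theta-1)/\epsilon},
\]
with a constant independent of $c_1$. Since $\mu\le|y_{s_0}-\ty_{s_0}|+\|y-\ty\|_{p,\cP}$, we obtain \eqref{eq:discrete} in each case by choosing $\epsilon_0$ and $c_1$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RDE}]
\emph{Step 1. (Global stability)}
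We keep the notation of Lemma~\ref{lem:discrete}, with $s_0=0$, but now assume only that $w(0,T)\le L$. We claim that for each $\eta>0$ there is a $\delta>0$, depending only on $\eta$, $L$ and $f$, such that
\begin{equation}\label{eq:global}
|y_0-\ty_0|+\rho+\err\le\delta\qquad\Longrightarrow\qquad\max_\cP|y-\ty|\le\eta.
\end{equation}
Let $\mu_s=\max_{\cP\cap[0,s]}|y-\ty|$. Given $s\in\cP$ and $\epsilon\le\epsilon_0$, let $s'$ be the first later point of $\cP$ with $w(s,s')>\epsilon$, or $t_0$ if there is none. We apply \eqref{eq:discrete} up to the predecessor $u$ of $s'$. For the last step, the definition of the remainders gives $|y_{s'}-\ty_{s'}|\le C_L(|y_u-\ty_u|+\rho)+\err$. Under the hypothesis in \eqref{eq:global}, we therefore have
\[
\mu_{s'}\le C_0\big(\mu_s+\delta+e^{-c/\epsilon}\big),
\]
with $C_0$ independent of $\epsilon$ and $\delta$. We iterate this with the numbers $\epsilon_1,\dots,\epsilon_k$ of Lemma~\ref{lem:Osgood}. Their sum exceeds $L$, so the iteration reaches $t_0$, and \eqref{eq:global} follows.

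\emph{Step 2. (Consistency)}
Let $\omega(h)$ be the supremum of $\sum_{[u,v]\in\cP}|R_{u,v}|$ over all $t\le T$, all partitions $\cP\subseteq\cP'$ of $[0,t]$ with $|\cP|\le h$, and all Euler sequences $y$ for $\bZ$ on $\cP'$. We claim that $\omega(h)\to0$ as $h\to0$.

Fix $\epsilon\le\epsilon_0$, and let $(r_i)$ be the $\epsilon$-greedy partition for $w_\bZ$. If $(u,v]$ contains no $r_i$, then $w_\bZ(u,v)\le\epsilon$. By \eqref{eq:apriori}, such intervals contribute at most $C\epsilon^{\theta-1}w_\bZ(0,T)$ in total.

The number of remaining intervals is bounded independently of $h$. For each of them, choose $r=r_i$ and $[u',v']\in\cP'$ with $r\in(u',v']\subseteq(u,v]$. Then
\[
R_{u,v}=\delta y_{u,u'}+\delta y_{v',v}+B_{\bZ_{u',v'}}(y_{u'})-B_{\bZ_{u,v}}(y_u).
\]
As $h\to0$, we have $w_\bZ(u,u')\to0$ by \eqref{eq:onesided}, and $w_\bZ(v',v)\to0$ by regularity. By \eqref{eq:apriori}, the first two terms thus tend to zero. Moreover, $\bZ_{u',v'}$ and $\bZ_{u,v}$ both tend to $\bZ_{r-,r}$. Hence $R_{u,v}\to0$, uniformly over all the choices made. Since $\epsilon$ was arbitrary, the claim follows.

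\emph{Step 3. (Conclusion)}
Let $\cP\subseteq\cP'$ be partitions of $[0,T]$. We apply \eqref{eq:global} on $(\cP\cap[0,t])\cup\{t\}$, with $y=Y^\cP$, $\ty=Y^{\cP'}$ and $\tbZ=\bZ$. As $\err\le\omega(|\cP|)$, we see that $(Y^\cP-Y^{\cP'})^*_T\to0$ as $|\cP|\to0$, uniformly in $\cP'$. Using common refinements, we deduce that $Y^\cP$ converges uniformly to a c\`adl\`ag path $Y$. Its remainder satisfies $\sum_{[u,v]\in\cP}|R_{u,v}|\le\omega(|\cP|)$, so $Y$ is a solution. In particular, $R_{u,t}\to0$ as $u\nearrow t$, which is the jump formula.

Suppose that a c\`adl\`ag path $\tY$, with the same initial value, satisfies \eqref{eq:Davie} along partitions $\cP^k$ with vanishing mesh size. By \eqref{eq:global}, $\max_{\cP^k}|Y^{\cP^k}-\tY|\to0$. Hence $\max_{\cP^k}|Y-\tY|\to0$, and $Y=\tY$ by right-continuity. This proves (i). Parts (ii) and (iii) follow by applying \eqref{eq:discrete} and \eqref{eq:global} to pairs of Euler sequences, for which $\err=0$, and letting the mesh size tend to zero.
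\end{proof}

\appendix

\section{Auxiliary results}

The first lemma is a discrete form of Osgood's uniqueness criterion.

\begin{lemma}\label{lem:Osgood}
Let $C_0\ge1$ and $c,\epsilon_0,\eta,L>0$. There are $\delta>0$ and $\epsilon_1,\dots,\epsilon_k\in(0,\epsilon_0]$, with $\sum_i\epsilon_i>L$, such that
\[
x_0\le\delta\quad\text{and}\quad x_i\le C_0\big(x_{i-1}+\delta+e^{-c/\epsilon_i}\big)\ \text{ for }1\le i\le k\qquad\Longrightarrow\qquad x_k\le\eta.
\]
\end{lemma}

\begin{proof}
Let $b=3C_0$ and $\epsilon(j)=c/(j\log b)$, so that $e^{-c/\epsilon(j)}=b^{-j}$. Choose $j_0$ with $\epsilon(j_0)\le\epsilon_0$ and $b^{1-j_0}\le\eta$. Then choose $J$ with $\sum_{j=j_0}^J\epsilon(j)>L$. Set $\delta=b^{-J}$, $k=J-j_0+1$ and $\epsilon_i=\epsilon(J+1-i)$. By induction, $x_i\le b^{i-J}$ for all $i\le k$.
\end{proof}

The second is an inequality of \'Emery type. Its proof follows the Garsia--Neveu argument; see \cite[Chapter~VI]{DM}.

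\begin{lemma}\label{lem:Emery}
Let $q\ge2$, and let $S$ satisfy \eqref{eq:slice}. Let $\lambda>0$, and suppose either that $I=(s,t)$ and $\varpi(s,t-)^\alpha\le\lambda^q$, or that $I=(s,t]$ and $\varpi(s,t)^\alpha\le\lambda^q$.
\begin{enumerate}[(i)]
\item For every stopping time $\zeta$, we have $\E[\{S\}_{I\cap(\zeta,T]}^q\,|\,\cF_\zeta]\le\lambda^q$.
\item Let $F\ge0$ be bounded, adapted, c\`adl\`ag and non-decreasing. If $H$ is predictable and $|H_r|\le F_{r-}\1_I(r)$, then $\|H\cdot S\|_{\cH^q}\lesssim\lambda\|F_T\|_{L^q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For deterministic $\zeta$, this follows from \eqref{eq:slice}, the tower property and monotone convergence. It then holds when $\zeta$ takes finitely many values. In general, we approximate $\zeta$ from above by such times, condition on $\cF_\zeta$, and use monotone convergence again.

(ii) Let $a\ge1$. Let $A$ be adapted, c\`adl\`ag and non-decreasing, with $\E[(A_T-A_\zeta)^a\,|\,\cF_\zeta]\le1$ for all stopping times $\zeta\le T$. We claim that $J=\int_0^\cdot F_{r-}\dd A_r$ satisfies $\|J_T\|_{L^a}\lesssim\|F_T\|_{L^a}$. With the convention $F_{0-}=0$, Fubini's theorem gives
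\[
g_r:=\int_{[0,r]}(A_T-A_u)\dd F_u=J_r+F_r(A_T-A_r).
\]
Therefore
\[
J_T^a=g_T^a\le a\int_{[0,T]}g_r^{a-1}\dd g_r\lesssim\int_{[0,T]}\big(J_r^{a-1}(A_T-A_r)+F_r^{a-1}(A_T-A_r)^a\big)\dd F_r.
\]
Taking optional projections, we obtain $\E[J_T^a]\lesssim\E[J_T^{a-1}F_T]+\E[F_T^a]$. As $\E[J_T^a]<\infty$, the claim follows from Young's inequality.

By (i), we may apply the claim with $a=q$ and $A=\lambda^{-1}\int_0^\cdot\1_I|\d V|$. We may also apply it with $a=q/2$, $A=\lambda^{-2}\int_0^\cdot\1_I\dd[M]$ and $F^2$ in place of $F$. Together, these two bounds give (ii).
\end{proof}

\end{document}
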